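# Soft droplets and the fluctuation dissipation theorem in aging Ising systems: exact bounds and a solvable model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshino, Hukushima and Takayama proposed that in aging spin glasses the fluctuation dissipation theorem (FDT) survives down to a dynamical order parameter $q_{\rm D}$, below the value $q_{\rm EA}$ where time translational invariance (TTI) breaks. We examine this proposal by exact methods. First, we prove for any Ising system that the integrated violations of FDT and TTI are equal, up to an error controlled by the entropy produced in one correlation volume. Under droplet scaling this extends the known FDT window from $\tau\ll t_{\rm w}^{1/2}$ to every fixed $\tau/t_{\rm w}$. Second, we construct a nearest-neighbor model with exactly two pure states and prove, with no scaling assumption, that its limiting response is $T\chi=1-\max(C,q_{\rm D})$ with $q_{\rm D}=q_{\rm EA}/2$. The proposed separation thus occurs in finite dimensions at positive temperature.

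## I. Introduction

A spin glass quenched below its transition temperature ages: its autocorrelation $C$ and susceptibility $\chi$ depend on the waiting time $t_{\rm w}$ as well as on the time separation $\tau$. In dynamical mean-field theory [1] and in the usual reading of the droplet theory [2], TTI and FDT fail at the same point, $C=q_{\rm EA}$.

Yoshino, Hukushima and Takayama (YHT) [3] proposed a different picture. They conjectured that frozen domain walls make the largest droplets anomalously soft. FDT would then hold down to $q_{\rm D}<q_{\rm EA}$, and the field cooled susceptibility $\chi_{\rm FC}$ would exceed the equilibrium value $\chi_{\rm EA}$, even with only two pure states. Their evidence was a scaling argument and simulations of the four-dimensional Edwards–Anderson (EA) model. To our knowledge, two questions have remained open.

The first is why FDT should hold in the crossover regime $\tau\sim t_{\rm w}$, as YHT assumed. For logarithmic relaxation, the entropy production bound of Cugliandolo, Dean and Kurchan (CDK) [4] reaches only $\tau\ll t_{\rm w}^{1/2}$, and YHT asked for a better one. Recent spectral bounds [5] concern steady states and carry relaxation times in their prefactors. For the random-field chain, a renormalization group calculation gives FDT at $\tau=t_{\rm w}^y$ with $y<1$, but only rare regions fluctuate there [6].

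The second is whether any microscopic dynamics produces the separation. It would contradict the statics–dynamics relation [7], which underlies the analysis of large simulations [8] and gives $T\chi=1-\max(C,q_{\rm EA})$ for two pure states. That relation is known to fail at the lower critical dimension and in the mean spherical model [9]. In an ordered Ising phase at $T>0$, the excess response is expected to vanish [10].

In the present paper we address both questions. We first derive an inequality in which a correlation volume replaces the factor $\tau$ of the CDK bound. We then construct a model with soft droplets and determine its limiting $C$–$\chi$ curve, using that inequality in the proof. We do not decide whether $q_{\rm D}<q_{\rm EA}$ in the EA model itself.

Sections II and III define the dynamics and the two-time quantities. Section IV gives the bounds and applies them to the EA model. The solvable model is introduced in Sec. V and analyzed in Sec. VI. Section VII discusses the results.

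## II. Model and dynamics

We consider $N$ Ising spins with
$$H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j-\sum_ih_iS_i$$
at temperature $T=1/\beta>0$. The EA model has independent couplings $\pm J$ on the $d$-dimensional hypercubic lattice and $h_i=0$.

The spins are independent and unbiased at $t=0$. Each is then updated by the heat-bath rule at the times of a unit-rate Poisson clock. With $H_j$ the local field, spin $j$ flips at the rate
$$w_j=\tfrac12(1-S_j\tanh\beta H_j).\tag{1}$$

Let $S^j$ be the configuration $S$ with spin $j$ flipped, and put $\nabla_jf=f(S^j)-f(S)$. The generator is $\mathcal L=\sum_jw_j\nabla_j$, and $P_u=e^{u\mathcal L}$. We write $\langle\cdots\rangle_t$ for the average over the law $p_t$ at time $t$.

Let $D(t)$ be the relative entropy of $p_t$ with respect to the Gibbs measure. The entropy production per spin is
$$\sigma(t)=-\frac{D'(t)}N,\qquad \Sigma(t_1,t_2)=\int_{t_1}^{t_2}\sigma(s)\,ds .$$
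In the EA model $\Sigma(0,\infty)\le D(0)/N\le\beta dJ$.

## III. Two-time quantities

For $s\le t$ put $g_i=P_{t-s}S_i$, and let $\partial_h$ be the derivative with respect to $h_i$. The local autocorrelation, response and susceptibility are
$$C_i(t,s)=\langle S_ig_i\rangle_s,\qquad R_i(t,s)=\langle(\partial_hw_i)\nabla_ig_i\rangle_s,$$
$$\chi_i(t,t_{\rm w})=\int_{t_{\rm w}}^tR_i(t,s)\,ds=\langle\partial_hP_\tau S_i\rangle_{t_{\rm w}},\qquad \tau=t-t_{\rm w}.\tag{2}$$

Dropping the index $i$ means averaging over sites and disorder. For independent unbiased bond signs, gauge symmetry identifies $\chi$ with the zero field cooled susceptibility in a uniform field. As in Ref. [3], after $N\to\infty$ we define
$$\chi_{\rm EA}=\lim_{\tau\to\infty}\lim_{t_{\rm w}\to\infty}\chi(t_{\rm w}+\tau,t_{\rm w}),\qquad \chi_{\rm FC}=\lim_{t\to\infty}\chi(t,0).$$

The integrated violations of FDT and of TTI are, respectively,
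$$I(t,t_{\rm w})=1-C(t,t_{\rm w})-T\chi(t,t_{\rm w}),\qquad A(t,t_{\rm w})=\int_{t_{\rm w}}^t(\partial_t+\partial_s)C(t,s)\,ds .$$
Since $C(t,t)=1$, they satisfy
$$A-I=\int_{t_{\rm w}}^t\big[TR(t,s)+\partial_tC(t,s)\big]\,ds.\tag{3}$$

The CDK bound is $|I|\le{\rm const}\int_{t_{\rm w}}^t\sqrt{\sigma}\,ds$, which gives $I^2\lesssim\tau\,\Sigma(t_{\rm w},t)$.

## IV. Bounds on the violation of FDT and TTI

In this section $N$ is finite, and no constant depends on it. We argue at fixed, arbitrary couplings and static fields. By the Cauchy–Schwarz inequality, the bounds also hold with every quantity replaced by its disorder average.

### A. Basics

We need two standard tools. The first bounds a current by the entropy production [11]. Put $W=p_t(S)w_j(S)$ and $W'=p_t(S^j)w_j(S^j)$. Detailed balance gives
$$N\sigma=\frac12\sum_{j,S}(W-W')\ln\frac W{W'}\ \ge\ \sum_{j,S}\frac{(W-W')^2}{W+W'} .$$

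Call a family $\phi_j$ *odd* if $\phi_j(S^j)=-\phi_j(S)$. For such a family, $\sum_j\langle w_j\phi_j\rangle=\frac12\sum(W-W')\phi_j$ and $\sum_j\langle w_j\phi_j^2\rangle=\frac12\sum(W+W')\phi_j^2$. Therefore
$$\Big(\sum_j\langle w_j\phi_j\rangle_t\Big)^2\le\frac{N\sigma(t)}2\sum_j\langle w_j\phi_j^2\rangle_t.\tag{4}$$

The second tool is the martingale decomposition of a variance; see Ref. [12] for its use in response theory. For $F_r=P_{u-r}F$, differentiation gives $\frac d{dr}\langle F_r^2\rangle_r=\sum_j\langle w_j(\nabla_jF_r)^2\rangle_r$, while $\langle F_r\rangle_r$ is constant. Hence
$$\int_{r_0}^u\sum_j\langle w_j(\nabla_jF_r)^2\rangle_r\,dr\le{\rm Var}\,F(S(u)).\tag{5}$$

### B. Four-point susceptibilities

Let $Q(t,s)=\sum_iS_i(t)S_i(s)$. The usual four-point susceptibility is $\chi_4(t,s)={\rm Var}\,Q(t,s)/N$. We also need
$$\tilde\chi_4(t,t_{\rm w})=\frac1N\int_{t_{\rm w}}^t\sum_j\Big\langle w_j\Big(\sum_iS_i\nabla_jg_i\Big)^2\Big\rangle_s ds.\tag{6}$$

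To interpret it, note that $g_i$ evaluated along the trajectory is a martingale in $s$. With $Y_i=\int_{t_{\rm w}}^tS_i(s^-)\,dg_i$ we have $\tilde\chi_4=N^{-1}\sum_{i,l}\langle Y_iY_l\rangle$, and $\langle Y_i^2\rangle\le1$ by (5). If $S_i(s^-)$ were frozen at $S_i(t_{\rm w})$, then $\sum_iY_i$ would be the fluctuation of $Q(t,t_{\rm w})$ at given $S(t_{\rm w})$.

Both susceptibilities are thus spatial sums of correlation functions bounded by one. We define the correlation volume
$$V=\max\Big\{1,\ \tilde\chi_4(t,t_{\rm w}),\ \max_{t_{\rm w}\le s\le t}\chi_4(t,s)\Big\}.$$

In a ferromagnet, random or not, $V$ is bounded by the ordinary domain volume:
$$V\le\max\big\{1,\ 4\max_{s\le t}{\rm Var}\,M(s)/N\big\},\qquad M=\textstyle\sum_iS_i .$$
Indeed, at fixed $j$ all the $\nabla_jg_i$ have the same sign, so (5) gives $N\tilde\chi_4\le{\rm Var}\,M(t)$. Moreover, $M(t)+M(s)\pm Q$ are both increasing functions of the spins, and so are positively correlated [13]. This means ${\rm Var}\,Q\le{\rm Var}[M(t)+M(s)]$.

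### C. Main inequality

Our first result is that, for all $0<t_{\rm w}<t$,
$$\boxed{\ |I(t,t_{\rm w})-A(t,t_{\rm w})|\le\big(2+\sqrt{\tilde\chi_4(t,t_{\rm w})}\big)\sqrt{\Sigma(t_{\rm w},t)/2}\ }\tag{7}$$

The idea is to compare $TR$ with $-\partial_tC$, whereas CDK compare it with $\partial_sC$. Response formulas containing $\partial_tC$ are familiar from trap models [14].

From (1), $T\partial_hw_i=-w_i(S_i+\tanh\beta H_i)$. Also $\partial_tC_i=\sum_j\langle w_jS_i\nabla_jg_i\rangle_s$. Adding the two contributions gives
$$TR_i+\partial_tC_i=\sum_j\langle w_j\phi_{ij}\rangle_s,\qquad
\phi_{ij}=\begin{cases}S_i\nabla_jg_i,&j\ne i,\\ -\tanh(\beta H_i)\nabla_ig_i,&j=i.\end{cases}\tag{8}$$

Each $\phi_{ij}$ is odd under the flip of spin $j$, so (4) applies to
$$\phi_j=\sum_i\phi_{ij}=\sum_iS_i\nabla_jg_i-(S_j+\tanh\beta H_j)\nabla_jg_j .$$
We insert this in (3) and use the Cauchy–Schwarz inequality in $s$:
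$$|I-A|\le\sqrt{\Sigma(t_{\rm w},t)/2}\ \Big[\frac1N\int_{t_{\rm w}}^t\sum_j\langle w_j\phi_j^2\rangle_s\,ds\Big]^{1/2}.$$

The last factor is a norm of $\phi$. The first term of $\phi_j$ has norm $\sqrt{\tilde\chi_4}$. The second has norm at most 2, by (5) with $F=S_j$. This proves (7).

It remains to bound $A$. Put $\Psi=\sum_iS_ig_i$, which depends on the two times only through $t-s$. It is the conditional mean of $Q(t,s)$ given $S(s)$, so its variance is at most $N\chi_4$. For every $r\le s$,
$$N(\partial_t+\partial_s)C=\langle\mathcal L\Psi\rangle_s=\sum_j\langle w_j\nabla_jP_{s-r}\Psi\rangle_r .$$
Gradients are odd. Applying (4), averaging over $s/2\le r\le s$ and using (5), we find
$$s\,|(\partial_t+\partial_s)C(t,s)|\le\sqrt{2\chi_4(t,s)\,\Sigma(s/2,s)}.\tag{9}$$
This step is the transient thermodynamic uncertainty relation [15] applied to the overlap. It resembles the bound on $\chi_4$ by a temperature derivative in Ref. [16].

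Since $\int_{t_{\rm w}}^t\Sigma(s/2,s)\,ds/s\le\Sigma(t_{\rm w}/2,t)$, Eqs. (7) and (9) give
$$|I(t,t_{\rm w})|\le3\sqrt{V\,\Sigma(t_{\rm w},t)/2}+\sqrt{2V\,\Sigma(t_{\rm w}/2,t)\ln(t/t_{\rm w})}.\tag{10}$$

The same steps apply to a single site, with $|\phi_{ij}|\le|\nabla_jg_i|$ and $\Psi=S_ig_i$. Both variances are then at most one, and the total entropy produced after $t_{\rm w}/2$ is at most $D(t_{\rm w}/2)$. For an arbitrary law at time $t_{\rm w}/2$, this yields
$$|I_i(t,t_{\rm w})|\le\sqrt{D(t_{\rm w}/2)}\,\Big[1+\sqrt{2\ln(t/t_{\rm w})}\Big].\tag{11}$$

### D. Quasi-equilibrium regime

Consider the EA model. Fix $\tau\le t_0$ and average (10) over $t_0\le t_{\rm w}\le2t_0$, letting $V$ denote the largest correlation volume met. We have $\int\Sigma(t_{\rm w},t_{\rm w}+\tau)\,dt_{\rm w}\le\tau\beta dJ$ and $\ln(t/t_{\rm w})\le\tau/t_0$. Hence
$$\frac1{t_0}\int_{t_0}^{2t_0}|I(t_{\rm w}+\tau,t_{\rm w})|\,dt_{\rm w}\le4\sqrt{\beta dJ\,V\,\tau/t_0}.\tag{12}$$

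No scaling assumption enters (12). If $V$ grows more slowly than every power of time, it gives FDT at $\tau\le t_0^y$ for every $y<1$, for all but a vanishing fraction of waiting times.

With the droplet growth law $L(t)\sim(\ln t)^{1/\psi}$, the variable $x=L(\tau)/L(t_{\rm w})$ equals $y^{1/\psi}$. Thus (12) covers the whole quasi-equilibrium regime $x<1$, whereas the CDK bound covers $x<2^{-1/\psi}$.

### E. Crossover regime

In this subsection only, we make two scaling assumptions:
$$V\lesssim L(t)^d,\qquad \sigma(t)\lesssim\Big|\frac d{dt}L(t)^{\theta-d}\Big|,\tag{13}$$
where $\theta$ is the stiffness exponent. The second is the assumption used by YHT. The first says that dynamical correlations do not extend beyond a domain. Simulations support it for $\chi_4$ [17]. For $\tilde\chi_4$ in a spin glass it is a hypothesis.

Logarithmic growth now gives $Vt\sigma(t)\lesssim L^{\theta-\psi}$. For $t\le t_{\rm w}^2$, Eqs. (10) and (9) become
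$$|I(t,t_{\rm w})|\lesssim\frac{1+\ln(t/t_{\rm w})}{L(t_{\rm w})^{(\psi-\theta)/2}},\qquad
\Big|\frac{\partial C(t_{\rm w}+\tau,t_{\rm w})}{\partial\ln t_{\rm w}}\Big|\lesssim\frac1{L(t_{\rm w})^{(\psi-\theta)/2}}.\tag{14}$$

Suppose $\psi>\theta$, as for the values $\theta=0.82$ and $\psi=2.5$–$3$ of Ref. [3]. The first estimate gives FDT at every fixed $\alpha=\tau/t_{\rm w}$, which is the conjecture YHT tested numerically.

The second estimate corrects their picture. Integrating it from $t_{\rm w}=\tau/\alpha$ to $\tau/\alpha'$ shows that any limit of $C$ at fixed $\alpha$ is independent of $\alpha$. So $\tau/t_{\rm w}$ cannot resolve a drop from $q_{\rm EA}$ to $q_{\rm D}$, as they suggested it might.

For power-law growth $L\sim t^{1/z}$, Eqs. (10) and (13) give FDT for $y<1-\theta/z$. The CDK bound gives $2y<1+(d-\theta)/z$. With $d=3$, $\theta\simeq0.2$ [3] and $z\simeq11.6$ [8], the two thresholds are $0.98$ and $0.62$.

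## V. A model with soft droplets

### A. Construction

Fix $d\ge2$, $T>0$ and parameters with
$$\theta>0,\qquad\psi>\max(1,2\theta),\qquad1<\kappa<2^{\psi-1}.$$
The exponents of Ref. [3] are allowed. Put $J_k=2^{\theta k}$. As in earlier kinetic models [18], the barriers will be arranged hierarchically.

A *cell* of level 0 is a cube of side $\ell_0$, with unit couplings along a spanning tree. One of its corners is called its *port*.

A cell of level $k$ is the cube $\{1,\dots,\ell_k\}^d$ with $\ell_k=2\ell_{k-1}+5$. It contains $2^d$ cells of level $k-1$. They are separated and surrounded by a corridor of width one, outside which lies one more layer of sites. We add the following nearest-neighbor bonds.

1. The *wire* is a tree of $O(2^k)$ bonds of strength $J_k$. It runs through the corridor and joins the *hub* $o=(2,\dots,2)$ to the $2^d$ ports, with one bond entering each port.
2. Two bonds of strength $J_k$ join the hub to $a=o-e_1$ and $b=o-e_2$.
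3. Two *dimers* $(a,a')$ and $(b,b')$, with $a'=a+e_2$ and $b'=b+e_1$, have strength $K=U2^{\psi k}$. The site $a'$ is the port of the new cell.

The number $U$ is uniform on $[1,\kappa]$. It is shared by cells with the same parent and is otherwise independent. All bonds receive independent unbiased signs, and the static fields are zero.

Nested cells fill $\mathbb Z^d$, and the nonzero bonds form one infinite tree. Uncoupled sites are discarded. The mean coupling strength per site is finite if $\theta<d-1$ and $\psi<d$.

Only the sites of level-0 cells carry a magnetic moment, and site averages run over them. Their density is $[\ell_0/(\ell_0+5)]^d$, which can be made as close to one as desired. On a tree the signs can be gauged away, so we take all bonds positive from now on.

### B. Edwards–Anderson order parameter

Each bond cuts off a finite branch, and flipping that branch changes only this bond's variable $S_iS_j$. In any Gibbs state the bond variables are therefore independent, with means $\tanh\beta J_{ij}$. Those inside a finite branch are also independent of the spins outside it.

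The path from a site $i$ to infinity has $O(2^k)$ bonds of level $k$, each of strength at least $J_k$. Since $\sum_k2^ke^{-2\beta J_k}<\infty$, almost surely only finitely many of them are broken. The spins along the path thus converge to a sign $S_\infty$, common to all $i$ and independent of the bond variables.

Hence there are exactly two pure states, $S_\infty=\pm1$. Their magnetizations are $\pm m_i$, where
$$m_i=\prod_{e\in{\rm path}(i,\infty)}\tanh\beta J_e .$$
The order parameter $q_{\rm EA}>0$ is the average of $m_i^2$.

### C. Dynamical order parameter

Put $q_{\rm D}=q_{\rm EA}/2$. Our second result is
$$\boxed{\ \lim_{t_{\rm w}\to\infty}\ \sup_{t\ge t_{\rm w}}\big|T\chi(t,t_{\rm w})-1+\max\{C(t,t_{\rm w}),q_{\rm D}\}\big|=0\ }\tag{15}$$

Let $L(t)=[(T/2)\ln t]^{1/\psi}$ and $x=L(\tau)/L(t_{\rm w})$. We also show that, as $\tau,t_{\rm w}\to\infty$,
$$C\to\begin{cases}q_{\rm EA},&x\le1/4,\\ q_{\rm D},&x\to1,\\0,&x\ge4,\end{cases}\tag{16}$$
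and that
$$T\chi_{\rm EA}=1-q_{\rm EA}\ <\ T\chi_{\rm FC}=1-q_{\rm D}.\tag{17}$$

So TTI breaks at $q_{\rm EA}$ and FDT at $q_{\rm D}$. Because $C$ is continuous in $\tau$, the whole broken line (15) is traced out. It is the parametric curve conjectured by YHT.

The mechanism is theirs too. The two dimers of a large cell freeze with independent signs. With probability $1/2$ they disagree and trap a domain wall, and the interior of the cell can then flip at no cost. In equilibrium they agree, and the same flip costs $4J_k$.

## VI. Relaxation of correlation function and susceptibility

We now prove (15)–(17). Fix a magnetic site $i$, and let $K_k$ be the dimer strength of the level-$k$ cell containing it. The *interior* of that cell is the cell without its four dimer sites.

Below, $k$ is large and $c$ denotes constants. All estimates are uniform in $i$ and in the disorder. We write $\|\cdot\|$ for the supremum norm and its operator norm.

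### A. Epochs

Put $\omega_k=k^2J_k$. The $k$-th *epoch* is the interval $E_k=[t_k^-,t_k^+]$, where
$$t_k^-=e^{2\beta K_{k-1}+\omega_k},\qquad t_k^+=e^{2\beta K_k-\omega_k}.$$
Let $\varepsilon_k=e^{-2\beta(K_k-J_{k+1})}$. Since $K_k/K_{k-1}\ge2^\psi/\kappa>2$ and $\omega_k=o(K_k)$,
$$(t_k^-)^2\le t_k^+,\qquad\varepsilon_kt_k^+\le e^{-\omega_k/2}.\tag{18}$$

Hold the two dimers fixed at signs $\xi$ and $\xi'$, and let $\pi_{\xi\xi'}$ be the equilibrium state of the interior. The hub feels the field $J_k(\xi+\xi')$, so
$$\pi_{\xi\xi'}(S_i)=\tfrac12m_i(\xi+\xi')+o(1).\tag{19}$$

We bound the spectral gap $\gamma$ of the interior by cutting bonds recursively, a standard method [19]. The gap is the infimum of $\sum_j\pi({\rm Var}_jf)/{\rm Var}_\pi f$, where ${\rm Var}_j$ is the variance conditional on all spins but $S_j$. Each variance is a minimum of mean squares. Removing couplings or fields of total strength $B$ changes $\pi$ by factors within $e^{\pm2\beta B}$. It therefore changes $\gamma$ by at most a factor $e^{4\beta B}$.

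Remove the field on the hub, and regard each inner dimer as one vertex. Every finite tree has a vertex whose removal leaves pieces of at most half the size. Isolating it cuts at most $2d$ bonds, each of strength at most $J_k$. The gap of independent pieces is the smallest of their gaps.

After $O(k)$ rounds, only free spins and free dimers with $K\le K_{k-1}$ remain. Their gaps are $1$ and $1-\tanh\beta K\ge e^{-2\beta K}$. Thus
$$\gamma\ge e^{-2\beta K_{k-1}-ckJ_k},\qquad\gamma\,t_k^-\ge e^{\omega_k/2}.$$

The smallest equilibrium probability obeys $\ln(1/\pi_{\min})\le c\,2^{(d+\psi)k}$. From any initial configuration, the $\ell^1$ distance to $\pi_{\xi\xi'}$ after a time $u$ is therefore at most
$$\pi_{\min}^{-1/2}e^{-\gamma u}\le u^{-3}\qquad(u\ge t_k^-/4).\tag{20}$$

### B. Response within an epoch

Define the *locked* dynamics $\hat P_u$ by making each of the four dimer spins copy its partner whenever it is updated. Each dimer then aligns at its first update and never changes again. Its final sign, $\xi$ or $\xi'$, is one of its two initial spins chosen with equal probability.

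The locked rates differ from the true ones by at most $\varepsilon_k$. So $\|\mathcal L-\hat{\mathcal L}\|\le8\varepsilon_k$, and this difference does not depend on $h_i$.

For either dynamics,
$$\partial_hP_uf=\int_0^uP_r\big[(\partial_hw_i)\nabla_iP_{u-r}f\big]\,dr,\qquad\|\partial_hP_u\|\le\beta u.\tag{21}$$

Take $u\ge t_k^-$ and $\|f\|\le1$, and condition the locked dynamics on the histories of the dimers. The exterior of the cell is then independent of the interior and of $h_i$, so we may average $f$ over it. Histories not aligned by time $u/2$ have probability at most $2e^{-u}$ and contribute $o(1)$.

For the other histories, split the integral (21) at $r=3u/4$. Before this time the gradient is $O(u^{-3})$, by (20). After it, the law of the interior is within $O(u^{-3})$ of $\pi_{\xi\xi'}$. Up to $O(u^{-2})$, the integral is thus the equilibrium response over a time $u/4$. The equilibrium FDT and (20) give
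$$T\partial_h\hat P_uf=\mathbb E\,{\rm Cov}_{\pi_{\xi\xi'}}(S_i,f)+o(1),\tag{22}$$
where $\mathbb E$ averages over the dimer histories.

In particular $\|\partial_h\hat P_u\|\le2\beta$ for $u\ge t_k^-$. Together with (18) and (21), this gives
$$\int_0^{t_k^+}\|\partial_h\hat P_r\|\,dr\le3\beta t_k^+.$$

We return to the true dynamics through
$$P_u-\hat P_u=\int_0^uP_{u-r}(\mathcal L-\hat{\mathcal L})\hat P_r\,dr .$$
Differentiating in $h_i$, we see that $\Delta(u)=\|\partial_hP_u-\partial_h\hat P_u\|$ satisfies
$$\Delta(u)\le8\varepsilon_k\int_0^u\big[\Delta(r)+2\|\partial_h\hat P_r\|\big]\,dr .$$
By Gronwall's inequality and (18),
$$\|P_u-\hat P_u\|\le8\varepsilon_ku,\qquad\Delta(u)=o(1)\qquad(u\le t_k^+).\tag{23}$$

Define
$$\mu_k=\tfrac14(S_a+S_{a'}+S_b+S_{b'}),\qquad\rho_k=\tfrac14(S_a+S_{a'})(S_b+S_{b'}).$$
These are the means of $(\xi+\xi')/2$ and $\xi\xi'$ given the starting configuration. Combining (19), (20), (22) and (23), we obtain for $\tau\in E_k$ and every $t_{\rm w}$
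$$C_i=m_i\langle S_i\mu_k\rangle_{t_{\rm w}}+o(1),\qquad
T\chi_i=1-\tfrac12m_i^2\big(1+\langle\rho_k\rangle_{t_{\rm w}}\big)+o(1).\tag{24}$$

### C. The three regimes

Let $\tau\in E_k$ and $t_{\rm w}\in E_n$, with $k$ and $n$ large. By (20) and (23), the level-$n$ cell at time $t_{\rm w}$ is within $o(1)$ of the equal mixture of its four states $\pi_{\xi\xi'}$.

*Quasi-equilibrium regime, $k<n$.* The level-$k$ cell lies in an equilibrated interior. Its dimers agree with its hub with probability $1-o(1)$. Thus $\langle S_i\mu_k\rangle=m_i+o(1)$ and $\langle\rho_k\rangle=1-o(1)$. Up to $o(1)$, Eq. (24) gives $C_i=m_i^2$ and $T\chi_i=1-m_i^2$.

*Crossover regime, $k=n$.* Equation (19) gives $\langle S_i\mu_k\rangle=m_i/2+o(1)$, so $C_i=m_i^2/2+o(1)$.

*Aging regime, $k>n$.* Lock the dimers of both cells until $t_{\rm w}$, at a cost $8(\varepsilon_n+\varepsilon_k)t_{\rm w}=o(1)$. Then $S_i$ and $\mu_k$ are independent and have mean zero, so $C_i=o(1)$.

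Whenever $t_{\rm w}\le t_k^+$, in an epoch or not, locking also shows that $\langle\rho_k\rangle_{t_{\rm w}}=o(1)$. Hence
$$T\chi_i=1-\tfrac12m_i^2+o(1)\qquad(\tau\in E_k,\ 0\le t_{\rm w}\le\tau).\tag{25}$$

For the opposite ordering of the times we claim
$$I_i=o(1),\qquad C_i\ge\tfrac12m_i^2-o(1)\qquad(t_{\rm w}\in E_k,\ 0\le\tau\le t_{\rm w}).\tag{26}$$

To see this, put $\Phi=1-S_i\hat P_\tau S_i-T\partial_h\hat P_\tau S_i$. By (23), $I_i=\langle\Phi\rangle_{t_{\rm w}}+o(1)$. The function $\Phi$ depends only on the cell, and $\|\Phi\|=O(t_k^-)$ by (21) and (22). Its mean in each $\pi_{\xi\xi'}$ vanishes, by the equilibrium FDT.

Now lock the dimers only during $[t_{\rm w}-t_k^-,t_{\rm w}]$. This changes $\langle\Phi\rangle_{t_{\rm w}}$ by $O(\varepsilon_k(t_k^-)^2)=o(1)$. It brings the cell within $O((t_k^-)^{-3})$ of a mixture of the $\pi_{\xi\xi'}$, which proves the first claim.

The second claim follows from (19) and the equal mixture at time $t_{\rm w}$. In a reversible stationary state, the autocorrelation of $S_i$ is at least its squared mean.

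### D. Times between epochs

At any given time a small fraction of the sites lie between two epochs. Their response could in principle be large enough to affect the average. We exclude this by showing
$$\chi_i(t,0)=O(\omega_k)\qquad(t_k^+\le t\le t_{k+1}^-).\tag{27}$$

Put $t_1=t_k^+$. The field applied before $t_1$ contributes at most $\|\partial_hP_{t_1}\|\le3\beta$. It remains to bound $\chi_i(t,t_1)$.

Lock the dimers of the level-$(k+1)$ cell. By (18), (21) and (23), this changes $\chi_i(t,t_1)$ by at most $o(1)+8\beta\varepsilon_{k+1}t^2=o(1)$. Condition on their histories. Those not aligned by $t_1/4$ contribute at most $2\beta te^{-t_1/2}=o(1)$. For the rest, the interior is from time $t_1/4$ onward a finite heat-bath system, with an equilibrium state $\pi$. Inequality (11) applies to it.

To estimate $D(t_1/2)$, lock also the dimers of the $2^d$ level-$k$ subcells during $[t_1/4,t_1/2]$. They all have strength $K_k$, so the law changes by $O(e^{-\omega_k/2})$. Once these dimers have aligned, the subcell interiors relax independently according to (20). So does the wire, whose gap is at least $e^{-ckJ_k}$ by the same cutting argument.

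The law $p$ at time $t_1/2$ is therefore within $O(e^{-\omega_k/2})$ of a mixture $\nu$ of states obtained by conditioning $\pi$ on aligned values of these dimers. Each conditioning event has probability at least $e^{-cJ_k}$. Indeed, cutting a bounded number of bonds of strength at most $J_{k+1}$ frees the dimers, and a free dimer takes either aligned value with probability at least $1/4$. Thus $\nu\le e^{cJ_k}\pi$.

Split $p$ into $\min(p,\nu)$ and a remainder. Convexity of the relative entropy gives
$$D(t_1/2)\le cJ_k+O(e^{-\omega_k/2})\ln(1/\pi_{\min})=O(J_k).$$
Since $\ln(t/t_1)\le2\omega_{k+1}$, Eq. (11) gives $|I_i(t,t_1)|=O(\omega_k)$. Finally $T\chi_i\le2+|I_i|$, which proves (27).

### E. Average over the disorder

A large time $t$ lies between epochs only if $|\ln t-2\beta K_k|\le\omega_{k+1}$, and at most one value of $k$ is possible for a given $t$. Because $U$ has a bounded density, this has probability $O(\omega_k2^{-\psi k})$. By (27), this event contributes
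$$O(\omega_k^22^{-\psi k})=O(k^42^{(2\theta-\psi)k})\to0$$
to the mean of $\chi_i(t,0)$. Outside this event, $\chi_i(t,0)\le3\beta$.

Ferromagnetic heat-bath dynamics is monotone, so $R_i\ge0$ and $0\le\chi_i(t,t_{\rm w})\le\chi_i(t,0)$. Consequently, any disorder event of vanishing probability contributes $o(1)$ to $\chi(t,t_{\rm w})$ as $t\to\infty$, uniformly in $t_{\rm w}$. The same holds for $C$, since $|C_i|\le1$. We may therefore assume that $\tau$ and $t_{\rm w}$ lie in epochs whenever they are large.

For $\tau\le t_{\rm w}$, Eq. (26) gives $T\chi=1-C+o(1)$ and $C\ge q_{\rm D}-o(1)$. For $\tau\ge t_{\rm w}$, Eq. (25) gives $T\chi=1-q_{\rm D}+o(1)$, while the crossover and aging cases give $C\le q_{\rm D}+o(1)$. This proves (15).

Within one epoch, $L$ changes by less than a factor 4. So $x\le1/4$ forces $k<n$, and $x\ge4$ forces $k>n$. If $x\to1$, the probability that some $K_k^{1/\psi}$ lies between $L(\tau)$ and $L(t_{\rm w})$ vanishes, so $k=n$ with probability tending to one. This proves (16).

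At fixed $\tau$, the quantities $C_i$ and $\chi_i$ are averages at time $t_{\rm w}$ of continuous functions of the bond variables. These variables have their equilibrium law in every $\pi_{\xi\xi'}$, so the limit $t_{\rm w}\to\infty$ exists and equals the equilibrium value. The case $k<n$ then gives $\chi_{\rm EA}$, and (25) gives $\chi_{\rm FC}$. This proves (17).

## VII. Discussion and summary

We have shown that the separation of the break points of TTI and FDT follows from heat-bath dynamics in a nearest-neighbor model, for every $d\ge2$ and $T>0$. The model has two pure states, yet $\chi_{\rm FC}>\chi_{\rm EA}$ in the limit of infinite time.

It is therefore a counterexample to an unrestricted statics–dynamics relation. The derivation in Ref. [7] assumes stochastic stability and an exchange of the weak-field and long-time limits, and such assumptions cannot simply be dropped. In particular, a persistent excess of the linear susceptibility $\chi_{\rm FC}$ over $\chi_{\rm EA}$ does not by itself imply many pure states.

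The model has clear limitations. Its couplings are unbounded and hierarchical, it has no frustration, and it is ordered at every temperature. The drop from $q_{\rm EA}$ to $q_{\rm D}$ is located only to within a bounded factor in length, as in the shell model of Ref. [3]. Whether soft droplets carry finite weight in the EA model remains open.

Inequalities (7)–(12) do hold for the EA model without assumptions. They show that FDT can fail at fixed $\tau/t_{\rm w}$ only if an entropy at least of order one is produced per correlation volume between $t_{\rm w}/2$ and $t$. Under the droplet assumptions (13) with $\psi>\theta$, this does not happen, and both FDT and TTI hold over any bounded range of $\ln t_{\rm w}$. A separation of the break points must then build up over a diverging number of decades, as it does in the solvable model.
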